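\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ul}[1]{{\underline{#1}}}
\newcommand{\ol}[1]{{\overline{#1}}}
\newcommand{\fs}[1]{{\llbracket#1\rrbracket}}
\newcommand{\ideal}[1]{{\langle#1\rangle}}
\newcommand{\set}[1]{{\{#1\}}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\um}{{\ul m}}
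\newcommand{\un}{{\ul n}}
\newcommand{\ue}{{\ul e}}
\newcommand{\uz}{{\ul z}}
\newcommand{\uf}{{\ul f}}
\newcommand{\ug}{{\ul g}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\type}{type}

\begin{document}

\title{Limit inverse systems of arbitrary ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13E10; Secondary 13D45, 13H10, 13H15}

\keywords{Macaulay inverse system, Matlis duality, system of parameters, local cohomology}

\begin{abstract}
Schulze and Tozzo described inverse limits of Macaulay's inverse systems for Cohen--Macaulay algebras.
We extend their correspondence to all factor algebras of formal power series rings and all graded factor algebras of polynomial rings, and we characterize the systems of parameters to which it applies.
General linear forms are among them, and for these we find the optimal range of exponents up to an additive constant.
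One ingredient is an exactness result for iterated direct and inverse limits.
\end{abstract}

\maketitle

\section*{Introduction}

Let $P$ be a complete Noetherian local ring, and let $D$ be the injective hull of its residue field $\KK$.
The main example is $P=\KK\fs{x_1,\dots,x_n}$, where $D$ is a space of polynomials on which $P$ acts by contraction.
An ideal $I\lhd P$ is determined by its inverse system $I^\perp=0:_DI$ (see \cite{Mac16,Mat58}).
If $R=P/I$ has dimension $d>0$, then $I^\perp$ is not finitely generated.
For a system of parameters $\uz=z_1,\dots,z_d$ of $R$, it is the union of the modules of finite length
\[
W_\um=(I+\ideal{z_1^{m_1},\dots,z_d^{m_d}})^\perp,\quad\um\in\NN^d.
\]
The problem is to describe generators of all these modules at once.

This was done by Elias and Rossi for Gorenstein algebras (see \cite{ER17}) and by Masuti and Tozzo for level algebras (see \cite{MT18}).
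Schulze and Tozzo treated Cohen--Macaulay algebras over an infinite field, with $\uz$ linear (see \cite[Thm.~2.8]{ST19}).
They generate each $W_\um$ by the images of finitely many elements of $\varprojlim W_\um$, and they characterize the resulting \emph{limit inverse systems}.
Later developments include Macaulay duality over a Noetherian base (see \cite{KK22}) and inverse systems of reduced curves (see \cite{ER24}).
To our knowledge, the correspondence has not been extended beyond the Cohen--Macaulay case.
There is an obstruction: $\varprojlim W_\um$ is the canonical module of $R$, and its elements generate the $W_\um$ only if $R$ is Cohen--Macaulay.

We overcome it by forming one limit for each subset $S\subset\set{1,\dots,d}$, inverse in the directions in $S$ and direct in the others.
A limit inverse system then consists of $2^d$ finite sets, of which only one is non-empty in the Cohen--Macaulay case.
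Our main result has two parts.
Limit inverse systems correspond bijectively to the ideals for which the length of $W_\um$ is a polynomial of degree at most one in each variable for $0\ll m_1\ll\dots\ll m_d$ (see Theorem~\ref{bij}).
Moreover, \emph{every} ideal has this property for a suitable $\uz$ (see Theorem~\ref{all}).
If $P=\KK\fs{\ul x}$ with $\KK$ infinite, then general linear forms will do, and the limit inverse system minimally generates $W_\um$ whenever
\[
m_j\ge m_1+\dots+m_{j-1}+c\quad\text{for }j=1,\dots,d,
\]
for some constant $c$.
In characteristic zero, this range is optimal up to the value of $c$ (see Example~\ref{sharp}).
With non-linear parameters one reaches all $\um\ge\ul1$, over any $P$.
This is impossible in general with linear ones, and some systems of parameters admit no limit inverse system at all (see Examples~\ref{cubic} and \ref{wild}).

The length of $W_\um$ was studied by Cuong.
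He determined when it is a polynomial for all large $\um$, and showed that it is one for his $p$-standard systems of parameters (see \cite{Cuo90,Cuo95}).
Cuong and Quy used the closely related $C$-systems of parameters to split local cohomology and to obtain a constant socle dimension (see \cite{CQ16,CQ19}).
We rely on their splitting theorem in \S\ref{s2}.
It becomes applicable to linear forms because rapidly increasing powers of these can be traded for $C$-parameters without changing the ideal they generate.
Our use of the Mittag--Leffler condition to lift generators follows \cite{ST19}.

\section{Threads in tame systems}\label{s1}

Throughout, $P$ is a complete Noetherian local ring with maximal ideal $\mm$ and residue field $\KK$, and $\uz=z_1,\dots,z_d$ is a sequence in $\mm$.
Vectors are underlined and compared component-wise.
We write $\ue_j$ for the unit vectors, $\ul1=(1,\dots,1)$, $[d]=\set{1,\dots,d}$ and $S^c=[d]\setminus S$.
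Subscripts such as $S$, $<j$ or $>j$ select components of a vector.

\begin{dfn}
A \emph{region} is a set
\[
\Lambda=\set{\um\in\NN^d\mid m_j\ge\lambda_j(\um_{<j})\text{ for all }j\in[d]}
\]
given by non-decreasing functions $\lambda_j\colon\NN^{j-1}\to\NN$.
A statement about $\um$ holds \emph{eventually} if it holds on some region.
For $t\in\NN$, we denote by $\Lambda[t]$ the region given by the functions $\lambda_j(\um_{<j}+t\ul1)+t$.
\end{dfn}

\begin{rmk}\label{reg}\
\begin{enumerate}[(a)]
\item Regions are cofinal in $\NN^d$ and closed under finite intersections.
If $\um\in\Lambda[1]$, then $\um$ and all $\um\pm\ue_j$ lie in $\Lambda$.
\item\label{reg-b} If $\um\le\un$ lie in $\Lambda$, then one can descend from $\un$ to $\um$ by unit steps within $\Lambda$: lower the first coordinate to $m_1$, then the second to $m_2$, and so on.
In particular, any two points of $\Lambda$ are joined by unit steps within $\Lambda$.
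\item\label{reg-c} A statement holds eventually if and only if, eventually in $\um_{<d}$, it holds for all large $m_d$.
Indeed, any bound for $m_d$ can be increased to a non-decreasing function of $\um_{<d}$.
\end{enumerate}
\end{rmk}

\begin{dfn}
A \emph{system} $W$ consists of $P$-modules $W_\um$ for $\um\in\NN^d$, which vanish unless $\um\ge\ul1$, and linear maps
\[
\iota_j\colon W_\um\to W_{\um+\ue_j},\quad\zeta_j\colon W_{\um+\ue_j}\to W_\um.
\]
We require that $\iota_j\zeta_j$ and $\zeta_j\iota_j$ are multiplication by $z_j$, and that maps with different indices $j$ commute.
The system is \emph{tame at} $\um\ge\ul1$ if the complex
\begin{equation}\label{seq}
0\to W_\um\xrightarrow{(\zeta_j,\iota_j)}W_{\um-\ue_j}\oplus W_{\um+\ue_j}\xrightarrow{\iota_j-\zeta_j}W_\um\to0
\end{equation}
is exact for all $j\in[d]$.
It is \emph{tame} if this holds eventually.

Let $S\subset[d]$.
An \emph{$S$-thread} of $W$ on a region $\Lambda$ is a family $F=(F_\um)_{\um\in\Lambda}$ of elements $F_\um\in W_\um$ such that, whenever $\um,\um+\ue_j\in\Lambda$,
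\[
\zeta_jF_{\um+\ue_j}=F_\um\ \text{ if }j\in S,\qquad\iota_jF_\um=F_{\um+\ue_j}\ \text{ if }j\notin S.
\]
Identifying $S$-threads that agree eventually gives a $P$-module $\lim^SW$.
\end{dfn}

Let $L_j$ be the inverse limit along $\zeta_j$ if $j\in S$, and the direct limit along $\iota_j$ if $j\notin S$.
Then $L_dW$ is a system in $d-1$ variables.
By Remark~\ref{reg}.\eqref{reg-c},
\begin{equation}\label{iter}
{\lim}^SW={\lim}^{S\setminus\set d}L_dW=L_1\cdots L_dW.
\end{equation}

\begin{prp}\label{exact}
Let $0\to W'\to W\to W''\to0$ be a complex of systems which is eventually exact.
If $W'$ is tame, then $\lim^SW\to\lim^SW''$ is surjective.
\end{prp}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial.
Fix $\um_{<d}$ and $a\in\NN$ such that $W'$ is tame at $(\um_{<d},t)$ for all $t>a$.
We abbreviate $W'_t=W'_{(\um_{<d},t)}$, $\iota=\iota_d$ and $\zeta=\zeta_d$.
Then $W'_t=\iota W'_{t-1}+\zeta W'_{t+1}$ for $t>a$.
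Since $\iota\zeta=\zeta\iota$, induction on $t$ gives
\[
W'_t=\iota^{t-a}W'_a+\zeta W'_{t+1}\quad\text{for }t\ge a.
\]
As $\zeta^aW'_a\subset W'_0=0$, it follows that $\zeta^aW'_t=\zeta^{a+1}W'_{t+1}$ for $t\ge a$.
So the inverse system $(W'_t,\zeta)$ satisfies the Mittag--Leffler condition.

Therefore $L_d$, whether direct or inverse, preserves short exact sequences with left term $(W'_t)_{t\gg0}$.
Eventually in $\um_{<d}$, this applies both to the given complex and to the complexes \eqref{seq} of $W'$ with $j<d$.
Hence $0\to L_dW'\to L_dW\to L_dW''\to0$ is eventually exact and $L_dW'$ is tame.
We conclude by \eqref{iter} and the induction hypothesis.
\end{proof}

\begin{lem}\label{dec}
Let $W$ be a system of finitely generated modules which is tame at all points of a region $\Lambda$.
Set $V=W\otimes_P\KK$.
\begin{enumerate}[(a)]
\item\label{dec-a} For $\um\in\Lambda[1]$, there is a canonical decomposition $V_\um=\bigoplus_{S\subset[d]}V^S_\um$ respected by all $\iota_j$ and $\zeta_j$.
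On the summand $V^S$, the map $\zeta_j$ is bijective and $\iota_j$ is zero if $j\in S$, and vice versa if $j\notin S$.
In particular, $r_S=\dim_\KK V^S_\um$ is independent of $\um\in\Lambda[1]$.
\item\label{dec-b} The system $V$ is tame.
\item\label{dec-c} Any $S$-thread of $V$ on $\Lambda$ takes values in $V_\um^S$ for $\um\in\Lambda[1]$.
\item\label{dec-d} For each $S$, let a set of $S$-threads of $W$ on $\Lambda$ be given.
Suppose that together their values generate $W_\um$ for one $\um\in\Lambda[1]$.
Then there are subsets, of respective cardinalities $r_S$, whose values minimally generate $W_\um$ for all $\um\in\Lambda[1]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\um\in\Lambda$.
The complex \eqref{seq} of $V$ is right exact, and $\iota_j\zeta_j=\zeta_j\iota_j=0$ on $V$.
If $\iota_ja=\zeta_jb$ in $V_\um$, then $(a,b)=(\zeta_jv,\iota_jv)$ for some $v\in V_\um$, and hence $\iota_ja=0$.
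It follows that
\begin{equation}\label{split}
V_\um=\iota_jV_{\um-\ue_j}\oplus\zeta_jV_{\um+\ue_j},
\end{equation}
and that the maps $\iota_j$ and $\zeta_j$ with target $V_\um$ have kernels $\zeta_jV_\um$ and $\iota_jV_\um$, respectively.
Let $\pi_j$ be the projection onto the second summand in \eqref{split}.
Between points of $\Lambda$, the map $\zeta_j$ then has kernel $\ker\pi_j$ and image $\im\pi_j$, while $\iota_j$ has kernel $\im\pi_j$ and image $\ker\pi_j$.
This shows that $(\zeta_j,\iota_j)$ is injective on $V_\um$ for $\um\in\Lambda[1]$, which proves \eqref{dec-b}.

For $k\ne j$, the maps $\iota_k$ and $\zeta_k$ between points of $\Lambda$ respect \eqref{split}, and so commute with $\pi_j$.
If $\um\in\Lambda[1]$, then $\pi_j$ thus preserves $\iota_kV_{\um-\ue_k}$ and $\zeta_kV_{\um+\ue_k}$, and hence commutes with $\pi_k$.
Then \eqref{dec-a} holds with
\[
V_\um^S=\bigcap_{j\in S}\im\pi_j\cap\bigcap_{j\notin S}\ker\pi_j,
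\]
and \eqref{dec-c} is immediate.

For \eqref{dec-d}, note that by \eqref{dec-c} the given $S$-threads span $V^S_\um$ at the given point.
Select $r_S$ of them which form a basis there.
By \eqref{dec-a} and Remark~\ref{reg}.\eqref{reg-b}, they form a basis at every point of $\Lambda[1]$.
Now apply Nakayama's lemma.
\end{proof}

We call $\ul r=(r_S)_{S\subset[d]}$ the \emph{type} of $W$.

\begin{prp}\label{gen}
Let $W$ be a tame system of finitely generated modules.
Then there are finite sets $H^S$ of $S$-threads whose values eventually form a minimal system of generators of $W_\um$.
For any such sets, $|H^S|=r_S$.
\end{prp}

\begin{proof}
We compute $\lim^SV$ by \eqref{iter} and Lemma~\ref{dec}.\eqref{dec-a}.
The limit $L_j$ kills the summand $V^T$ if exactly one of $S$ and $T$ contains $j$.
Otherwise it is a limit along isomorphisms.
Hence $\dim_\KK\lim^SV=r_S$.
On a small enough region, a thread of $V$ which vanishes at one point vanishes everywhere, by Lemma~\ref{dec}.\eqref{dec-a} and \eqref{dec-c}.
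So the values of a basis of $\lim^SV$ eventually form a basis of $V_\um^S$.

Since $W$ and $V$ are tame, so is the kernel $\mm W$ of $W\to V$.
By Proposition~\ref{exact}, the basis of $\lim^SV$ lifts to a set $H^S$ of $S$-threads of $W$.
The first claim follows by Nakayama's lemma, and the second by Lemma~\ref{dec}.\eqref{dec-c}.
\end{proof}

\section{Companions of systems of parameters}\label{s2}

We write $\uz^{[\um]}$ for the sequence $z_1^{m_1},\dots,z_d^{m_d}$, and $\uz_S^\um$ for the product $\prod_{j\in S}z_j^{m_j}$.
For $I\lhd P$, we set
\[
R=P/I,\quad I_\um=I+\ideal{\uz^{[\um]}},\quad R_\um=P/I_\um.
\]
An ideal of $\KK\fs{\ul x}$ is called \emph{graded} if it is generated by forms.
Such ideals correspond to the graded ideals of $\KK[\ul x]$, with the same inverse systems, so the polynomial ring needs no separate treatment.
In this section, $I\ne P$ and $d=\dim R$.

Let $B$ be a factor ring of $P$ of dimension $b>0$.
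Set
\[
\fa(B)=\prod_{i<b}\ann_PH^i_\mm(B).
\]
Let $\fb(B)\lhd P$ be the common annihilator of the modules $(\ideal{\ug_{<k}}B:_Bg_k)/\ideal{\ug_{<k}}B$, for all systems of parameters $\ug$ of $B$ and all $k$.
By definition, $\fb(B)\subset\fb(B/gB)$ for any parameter $g$ of $B$.

\begin{thm}[Schenzel, Cuong--Quy]\label{known}\
\begin{enumerate}[(a)]
\item\label{known-a} We have $\dim P/\fa(B)<b$ (see \cite[Thm.~8.1.1]{BH93}).
\item\label{known-b} We have $\fa(B)\subset\fb(B)$ (see \cite[Satz~2.4.5]{Sch82}).
\item\label{known-c} Let $U$ be the largest submodule of $B$ of dimension less than $b$, and let $g\in\fb(B)^3$ be a parameter of $B$.
Then
\[
H^i_\mm(B/gB)\cong H^i_\mm(B)\oplus H^{i+1}_\mm(B/U)\quad\text{for }i<b-1
\]
(see \cite[Thm.~1.1]{CQ16}).
In particular, $\fa(B/gB)$ is independent of $g$.\qed
\end{enumerate}
\end{thm}

The invariance behind the next lemma is also due to Cuong and Quy (see \cite[\S4]{CQ16}).
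We derive the form that we need.

\begin{lem}\label{q}
There are ideals $\qq_1,\dots,\qq_d\lhd P$ with $\dim P/\qq_j<j$ and the following properties.
\begin{enumerate}[(a)]
\item\label{q-a} If $\ug$ is a system of parameters of $R$ with $g_i\in\qq_i$ for all $i>j$, then $\qq_j$ annihilates $H^0_\mm(R/\ideal{g_i\mid i\ne j})$.
\item\label{q-b} There is a system of parameters $\ug$ of $R$ with $g_j\in\qq_j$ for all $j$.
It can be chosen to consist of forms if $I$ is graded.
\end{enumerate}
\end{lem}

\begin{proof}
Call a part $\ug_{>j}=g_{j+1},\dots,g_d$ of a system of parameters \emph{admissible} if $g_i\in\fa(R/\ideal{\ug_{>i}})^3$ for all $i>j$.
Admissible sequences of length $d$ exist by Theorem~\ref{known}.\eqref{known-a} and (homogeneous) prime avoidance.

We show that, for $j\ge1$, the ideal $\fa(R/\ideal{\ug_{>j}})$ is the same for all admissible $\ug_{>j}$.
We argue for all $R$ at once, by induction on $d-j$, the case $j=d$ being trivial.
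Let $\ug_{>j}$ and $\ug'_{>j}$ be admissible, with $j<d$.
Since $\fa(R)^3$ contains $g_d$ and $g'_d$, prime avoidance gives an $h\in\fa(R)^3$ which is a parameter of both $R/\ideal{g_{j+1},\dots,g_{d-1}}$ and $R/\ideal{g'_{j+1},\dots,g'_{d-1}}$.
For $j\le i<d$, both $g_d$ and $h$ are parameters of $B=R/\ideal{g_{i+1},\dots,g_{d-1}}$, and they lie in $\fb(R)^3\subset\fb(B)^3$.
By Theorem~\ref{known}.\eqref{known-c}, replacing $g_d$ by $h$ changes none of the ideals $\fa(R/\ideal{\ug_{>i}})$, and so preserves admissibility.
The same holds for $\ug'$.
We may thus assume that $g_d=g_d'=h$, and apply the induction hypothesis to $R/hR$.

Set $\qq_j=\fa(R/\ideal{\ug_{>j}})^3$ for any admissible $\ug_{>j}$.
Then $\dim P/\qq_j<j$ and \eqref{q-b} holds.
For $\ug$ as in \eqref{q-a}, descending induction shows that $\ug_{>j}$ is admissible.
Hence $\qq_j\subset\fb(B)$ for $B=R/\ideal{\ug_{>j}}$.
The module in \eqref{q-a} equals $(\ideal{\ug_{<j}}B:_Bg_j^t)/\ideal{\ug_{<j}}B$ for large $t$, and is thus annihilated by $\qq_j$.
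\end{proof}

\begin{dfn}\label{comp}
A \emph{companion} of a system of parameters $\uz$ of $R$ is a sequence $\uf=f_1,\dots,f_d$ in $P$ such that, for all $j\in[d]$,
\begin{enumerate}[(a)]
\item\label{comp-a} $f_j\equiv z_j^{c_j}$ modulo $\ideal{\uz_{<j}}$ for some $c_j\in\NN$, and
\item\label{comp-b} $f_j$ annihilates $H^0_\mm(R/\ideal{g_i\mid i\ne j})$ for every system of parameters $\ug$ of $R$ with $g_i\in\ideal{f_i}$ for all $i>j$.
\end{enumerate}
By \eqref{comp-a}, it defines a region
\[
\Lambda_\uf=\set{\um\in\NN^d\mid z_j^{m_j}\in\ideal{\uz_{<j}^{[\um]},f_j}\text{ for all }j\in[d]}.
\]
\end{dfn}

\begin{lem}\label{exist}\
\begin{enumerate}[(a)]
\item\label{exist-a} Let $P=\KK\fs{\ul x}$ with $\KK$ infinite.
All tuples $\uz$ of linear forms in a non-empty Zariski open set have a companion $\uf$ such that, for some $c\in\NN$, the region $\Lambda_\uf$ contains all $\um$ satisfying
\begin{equation}\label{cone}
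m_j\ge m_1+\dots+m_{j-1}+c\quad\text{for all }j\in[d].
\end{equation}
\item If $P=\KK\fs{\ul x}$ with $\KK$ arbitrary, then some part $\uz$ of a regular system of parameters of $P$ has a companion.
\item\label{exist-c} Some system of parameters of $R$, consisting of forms if $I$ is graded, is its own companion.
\item\label{exist-d} If $H^i_\mm(R)$ has finite length for all $i<d$, then every system of parameters $\uz$ has a companion $z_1^c,\dots,z_d^c$.
If $R$ is Cohen--Macaulay, then one can take $c=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{q}.\eqref{q-a}, condition~\ref{comp}.\eqref{comp-b} holds whenever $f_j\in\qq_j$ for all $j$.

(a) General linear forms $\uz$ are a system of parameters of $R$.
Since $\dim P/\qq_j<j$, the ideal $J=\ideal{\uz_{<j}}$ maps to a reduction of the maximal ideal of $P/\qq_j$, unless $\qq_j=P$ (see \cite[Ch.~8]{HS06}).
In either case, $z_j$ is integral over $J$ modulo $\qq_j$.
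So there is an element
\[
f_j=z_j^c+b_1z_j^{c-1}+\dots+b_c\in\qq_j,\quad b_k\in J^k,
\]
where we may take the same $c\ge1$ for all $j$.
By induction on $t\ge c$,
\[
z_j^t\in\ideal{f_j}+\sum_{k<c}J^{t-k}z_j^k\subset\ideal{f_j}+J^{t-c+1}.
\]
It remains to note that $J^{m_1+\dots+m_{j-1}+1}\subset\ideal{\uz_{<j}^{[\um]}}$.

(b) Choose $z_k\in\mm$ successively outside $\mm^2+\ideal{\uz_{<k}}$, and outside the non-maximal minimal primes of $I+\ideal{\uz_{<k}}$ and of all $\qq_j+\ideal{\uz_{<k}}$.
Then $\uz$ is a system of parameters of $R$, and $\qq_j+\ideal{\uz_{<j}}$ contains a power of $z_j$.

(c) This is Lemma~\ref{q}.\eqref{q-b}.

(d) Here $\fa(R)$ contains a power of $\mm$, and $\fa(R)=P$ if $R$ is Cohen--Macaulay.
By Theorem~\ref{known}.\eqref{known-b}, it annihilates all modules in condition~\ref{comp}.\eqref{comp-b}.
\end{proof}

Let $\uf$ be a companion of $\uz$ and $\um\in\Lambda_\uf$.
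Induction on $j$ shows that $z_j^{m_j}\in\ideal{\uz_S^{[\um]},\uf_{S^c}}$, and hence
\begin{equation}\label{incl}
I_\um\subset I+\ideal{\uz_S^{[\um]},\uf_{S^c}}\quad\text{for all }S\subset[d].
\end{equation}

\begin{prp}\label{inj}
Let $\uf$ be a companion of $\uz$ and $\um\in\Lambda_\uf$.
Eventually in $\un\ge\um$, the map
\[
R_\um\to\bigoplus_{S\subset[d]}R/\ideal{\uz_S^{[\un]},\uf_{S^c}},\quad x\mapsto(\uz_S^{\un-\um}x)_S,
\]
is injective.
\end{prp}

\begin{proof}
Suppose that each $u_k$ is either $f_k$ or a power of $z_k$.
By condition~\ref{comp}.\eqref{comp-a}, the ideal $\ideal{u_1,\dots,u_i}$ contains powers of $z_1,\dots,z_i$.
So eventually $\un$ satisfies
\begin{equation}\label{large}
z_i^{n_i}\in\ideal{u_1,\dots,u_{i-1},f_i}\quad\text{for all $i$ and all choices of }u_k\in\set{z_k^{n_k},f_k}.
\end{equation}
Fix such an $\un\ge\um$.
Let $j\in[d]$ and $\ul v=\uz_{<j}^{[\um]}$, and let $\ul u=u_{j+1},\dots,u_d$ with $u_i\in\set{z_i^{n_i},f_i}$.
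Consider the map
\begin{equation}\label{step}
R/\ideal{\ul v,z_j^{m_j},\ul u}\to R/\ideal{\ul v,f_j,\ul u}\oplus R/\ideal{\ul v,z_j^{n_j},\ul u},\quad x\mapsto(x,z_j^{n_j-m_j}x).
\end{equation}
It is well defined because $z_j^{m_j}\in\ideal{\ul v,f_j}$.
The map in the statement is a composition of direct sums of such maps, for $j=d,\dots,1$.
It suffices to show that \eqref{step} is injective, and we may assume that its source is non-zero.

By \eqref{large} and $\un\ge\um$, each $u_i$ is congruent to some $g_i\in\ideal{f_i}$ modulo $\ideal{\ul v,z_j^{n_j},u_{j+1},\dots,u_{i-1}}$.
Then
\[
\ideal{\ul v,z_j^{n_j},\ug_{>j}}=\ideal{\ul v,z_j^{n_j},\ul u},
\]
and $\ul v,z_j^{n_j},\ug_{>j}$ is a system of parameters of $R$.
Set $N=R/\ideal{\ul v,\ug_{>j}}$ and $U=H^0_\mm(N)$.
Then $U$ is the $z_j$-power torsion of $N$, and $f_jU=0$ by condition~\ref{comp}.\eqref{comp-b}.
Since $z_j^{n_j}N\subset z_j^{m_j}N\subset f_jN$, the map \eqref{step} identifies with
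\[
N/z_j^{m_j}N\to N/f_jN\oplus N/z_j^{n_j}N.
\]
Let $x\in N$ represent an element of its kernel.
Then $x\in f_jN$ and $z_j^{n_j-m_j}(x-z_j^{m_j}y)=0$ for some $y\in N$.
Thus $x-z_j^{m_j}y=f_jw\in U$ for some $w\in N$.
As $f_j$ divides $z_j^{m_j}$ in $N$, it follows that $z_j^{m_j}w\in U$, and hence $w\in U$.
Therefore $f_jw=0$ and $x\in z_j^{m_j}N$.
\end{proof}

\section{Limit inverse systems}\label{s3}

Let $D$ be the injective hull of $\KK$ over $P$.
By Matlis duality, $I\mapsto I^\perp=0:_DI$ and $M\mapsto M^\perp=\ann_PM$ are mutually inverse, inclusion-reversing bijections between ideals of $P$ and submodules of $D$.
The module $I^\perp$ is the Matlis dual of $P/I$ and has the same length (see \cite[\S3.2]{BH93}).

Let again $\uz=z_1,\dots,z_d$ be any sequence in $\mm$.
For $I\lhd P$, the modules $I_\um^\perp$ form a system $W(I)$, in which $\iota_j$ is the inclusion and $\zeta_j$ is multiplication by $z_j$.
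Its complexes \eqref{seq} are left exact, since $b\in I_{\um+\ue_j}^\perp$ and $z_jb\in I^\perp_{\um-\ue_j}$ imply $b\in I_\um^\perp$.
If $R_{\ul1}$ is Artinian, then exactness of \eqref{seq} is therefore equivalent to the equality of lengths
\begin{equation}\label{diff}
\ell(R_{\um-\ue_j})+\ell(R_{\um+\ue_j})=2\ell(R_\um).
\end{equation}

\begin{dfn}
We call $\uz$ \emph{tame} on $R=P/I$ if $R_{\ul1}$ is Artinian and $\ell(R_\um)$ is eventually a polynomial in $\um$ of degree at most one in each variable.
\end{dfn}

For Artinian $R_{\ul1}$, this holds if and only if \eqref{diff} holds eventually for all $j$, that is, if $W(I)$ is tame.
For the non-trivial implication, write $\ell(R_\um)=\alpha(\um_{<d})+\beta(\um_{<d})m_d$ for large $m_d$, and apply induction on $d$ to the functions $\alpha$ and $\beta$.
By the \emph{type} of a tame $\uz$ we mean that of $W(I)$.

For $S\subset[d]$, consider the inverse limit along multiplication by the $z_j$ with $j\in S$,
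\[
D^S=\varprojlim_{\ul k\in\NN^S}\ideal{\uz_S^{[\ul k]}}^\perp.
\]
For $F\in D^S$ and $\um\in\NN^d$, we denote by $F_\um\in D$ the component of $F$ with index $\um_S$.
An $S$-thread $F$ of $W(I)$ on a region $\Lambda$ satisfies $F_\um=\uz_S^{\un-\um}F_\un$ for $\um\le\un$ in $\Lambda$, by Remark~\ref{reg}.\eqref{reg-b}.
By cofinality, it extends uniquely to an element of $D^S$.

If $P=\KK\fs{\ul y,\uz}$, then $D=\KK[\ul Y,\ul Z]$ with the contraction action.
In this case, $D^S$ identifies with the space $\KK[\ul Y,\ul Z_{S^c}]\fs{\uz_S}$ of series $F=\sum_{\ul k}F^{(\ul k)}\uz_S^{\ul k}$, by means of the truncations
\[
F_\um=\sum_{\ul k\le\um_S-\ul1}F^{(\ul k)}\ul Z_S^{\um_S-\ul1-\ul k}.
\]
If $P=\KK\fs{\ul x}$ and the $z_j$ are forms, then we call $F\in D^S$ \emph{homogeneous} if all its components are.

\begin{dfn}\label{lis}
Let $H=(H^S)_{S\subset[d]}$ be a family of finite sets $H^S\subset D^S$.
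Denote by $H_\um$ the family of all $F_\um$ with $S\subset[d]$ and $F\in H^S$, and set $W_\um=\ideal{H_\um}_P\subset D$.
We call $H$ a \emph{limit inverse system} of \emph{type} $(|H^S|)_S$ if eventually, for all $j\in[d]$,
\begin{enumerate}[(a)]
\item\label{lis-a} $z_j^{m_j}H_\um=0$,
\item\label{lis-b} $W_\um\cap\ideal{z_j^{m_j-1}}^\perp\subset W_{\um-\ue_j}$, and
\item\label{lis-c} $H_\um$ is a minimal system of generators of $W_\um$.
\end{enumerate}
Two limit inverse systems are \emph{equivalent} if their modules $W_\um$ agree eventually.
\end{dfn}

\begin{thm}\label{bij}
For any sequence $\uz$ in $\mm$ and any family $\ul r=(r_S)_{S\subset[d]}$ in $\NN$, there is a bijection between
\begin{enumerate}[(a)]
\item the ideals $I\lhd P$ such that $\uz$ is tame on $P/I$ of type $\ul r$, and
\item the equivalence classes of limit inverse systems $H$ of type $\ul r$.
\end{enumerate}
Here $I$ corresponds to $H$ if and only if $I_\um^\perp=\ideal{H_\um}_P$ eventually, and then
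\begin{equation}\label{rec}
I=\bigcap_{\um\in\NN^d}\ideal{H_\um}_P^\perp.
\end{equation}
If $P=\KK\fs{\ul x}$ and the $z_j$ are forms, then graded ideals correspond to the classes with a homogeneous representative.
\end{thm}

Every proper ideal occurs in this bijection.

\begin{thm}\label{all}
Let $I\lhd P$ be any proper ideal, $R=P/I$ and $d=\dim R$.
In each of the following cases, $\uz$ is tame on $R$, and $I$ corresponds to a limit inverse system $H$ such that $H_\um$ minimally generates $I_\um^\perp$ in the range indicated.
\begin{enumerate}[(a)]
\item\label{all-a} $P=\KK\fs{\ul x}$ with $\KK$ infinite, and $\uz$ consists of general linear forms.
The range is $m_j\ge m_1+\dots+m_{j-1}+c$ for all $j$, for some $c\in\NN$.
\item $P=\KK\fs{\ul x}$ with $\KK$ arbitrary, and $\uz$ is a suitable part of a regular system of parameters of $P$.
The range is a region.
\item\label{all-c} $P$ is arbitrary, and $\uz$ is a suitable system of parameters of $R$, consisting of forms if $I$ is graded.
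The range is $\um\ge\ul1$.
\item\label{all-d} $H^i_\mm(R)$ has finite length for all $i<d$, and $\uz$ is any system of parameters of $R$.
The range is $\um\ge c\ul1$ for some $c\in\NN$, with $c=1$ if $R$ is Cohen--Macaulay.
\end{enumerate}
If $I$ is graded and the $z_j$ are forms, then $H$ can be chosen homogeneous.
\end{thm}

\begin{lem}\label{thr}
Suppose that $R_{\ul1}$ is Artinian.
Let $\Lambda$ be a region such that, for all $\um\in\Lambda$, the module $I_\um^\perp$ is generated by values of threads of $W(I)$ on $\Lambda$.
\begin{enumerate}[(a)]
\item\label{thr-a} Equality~\eqref{diff} holds whenever $\um$ and $\um\pm\ue_j$ lie in $\Lambda$.
In particular, $\uz$ is tame on $R$.
\item\label{thr-b} There is a limit inverse system $H$ such that $H_\um$ minimally generates $I_\um^\perp$ for all $\um\in\Lambda[2]$.
It can be chosen homogeneous if $I$ is graded and the $z_j$ are forms.
\end{enumerate}
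\end{lem}

\begin{proof}
(a) The value at $\um$ of an $S$-thread lies in the image of $\zeta_j$ if $j\in S$, and in that of $\iota_j$ otherwise.
So the left exact complex \eqref{seq} is exact.

(b) By \eqref{thr-a}, $W(I)$ is tame at all points of $\Lambda[1]$.
Lemma~\ref{dec}.\eqref{dec-d} selects finite sets $H^S$ of threads which minimally generate $I_\um^\perp$ on $\Lambda[2]$.
Conditions~\ref{lis}.\eqref{lis-a} and \eqref{lis-b} hold eventually because they hold for the modules $I_\um^\perp$.

In the graded case, let $F$ be an $S$-thread on $\Lambda$ and $t$ an integer.
The components of the $F_\um$ of degree $t+\sum_{j\in S}m_j\deg z_j$ form an $S$-thread on $\Lambda$.
So the homogeneous threads already generate, and we select among them.
\end{proof}

\begin{lem}\label{back}
Let $H$ be a limit inverse system, and define $I$ by \eqref{rec}.
Then $I_\um^\perp=\ideal{H_\um}_P$ eventually.
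\end{lem}

\begin{proof}
The modules $W_\um=\ideal{H_\um}_P$ increase with $\um$, so $I^\perp=\bigcup_\un W_\un$.
Let $\Lambda$ be a region on which the conditions of Definition~\ref{lis} hold, and let $\um\in\Lambda$.
Condition~\ref{lis}.\eqref{lis-a} gives $W_\um\subset I_\um^\perp$.

Conversely, let $w\in I_\um^\perp$.
Then $w\in W_\un$ for some $\un\in\Lambda$ with $\un\ge\um$.
If $\un\ne\um$, then by Remark~\ref{reg}.\eqref{reg-b} there is a $j$ with $n_j>m_j$ and $\un-\ue_j\in\Lambda$.
Since $z_j^{n_j-1}w=0$, condition~\ref{lis}.\eqref{lis-b} gives $w\in W_{\un-\ue_j}$.
Repeating this step, we arrive at $w\in W_\um$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bij}]
Let $\uz$ be tame on $P/I$ of type $\ul r$.
Proposition~\ref{gen} provides sets $H^S$ of $r_S$ threads which eventually generate $I_\um^\perp$ minimally.
They form a limit inverse system, whose class depends only on $I$.
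Since $I^\perp=\bigcup_\um I_\um^\perp$, the ideal $I$ is recovered by \eqref{rec}.

Conversely, let $H$ be a limit inverse system of type $\ul r$, and define $I$ by \eqref{rec}.
By Lemma~\ref{back}, eventually $I_\um^\perp=\ideal{H_\um}_P$.
This module has finite length, so $R_{\ul1}$ is Artinian.
The elements of $H^S$ are $S$-threads of $W(I)$.
Hence $\uz$ is tame on $P/I$ by Lemma~\ref{thr}.\eqref{thr-a}, and its type is $\ul r$ by Proposition~\ref{gen}.
The two constructions are thus mutually inverse.
The graded statement follows from \eqref{rec} and Lemma~\ref{thr}.\eqref{thr-b}.
\end{proof}

The type detects the Cohen--Macaulay property.

\begin{prp}\label{type}
Let $\uz$ be tame on $R\ne0$ of type $\ul r$.
\begin{enumerate}[(a)]
\item For $0\le i\le d$, we have $r_{[i]}=\dim_\KK\soc H^i_{\ideal{z_1,\dots,z_i}}(R)$.
In particular, $\dim R=d$ if and only if $r_{[d]}\ne0$.
If $\uz$ is filter regular on $R$, then $r_{[i]}=\dim_\KK\soc H^i_\mm(R)$.
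\item\label{type-b} The ring $R$ is Cohen--Macaulay of dimension $d$ if and only if $r_S=0$ for all $S\ne[d]$.
\end{enumerate}
\end{prp}

\begin{proof}
(a) The space $I_\um^\perp\otimes\KK$ is dual to $\soc R_\um$.
Under this duality, $\zeta_j$ becomes multiplication by $z_j$, and $\iota_j$ becomes the projection.
By Lemma~\ref{dec}.\eqref{dec-a}, $r_{[i]}$ is therefore the dimension of
\[
\varinjlim_{m_1}\cdots\varinjlim_{m_i}\varprojlim_{m_{i+1}}\cdots\varprojlim_{m_d}\soc R_\um.
\]
The socle commutes with these limits, and $R$ is complete.
So this is the socle of $\varinjlim R/\ideal{z_1^{m_1},\dots,z_i^{m_i}}=H^i_{\ideal{z_1,\dots,z_i}}(R)$.
For $i=d$, the latter is the Artinian module $H^d_\mm(R)$.
For filter regular $\uz$, its $\mm$-power torsion is $H^i_\mm(R)$ (see \cite[3.4]{NS94}).

(b) If $\uz$ is an $R$-sequence, then all maps $z_j\colon R_\un\to R_{\un+\ue_j}$ are injective.
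So all $\zeta_j$ are surjective, and $r_S=0$ for $S\ne[d]$.
Conversely, suppose that $r_S=0$ for $S\ne[d]$.
By Proposition~\ref{gen}, the maps $z_j\colon R_\un\to R_{\un+\ue_j}$ are then injective for all $\un$ in some region $\Lambda$.
Fix $\um\in\Lambda$ with $\um\ge\ul1$.
If $z_jx\in I+\ideal{\uz_{<j}^{[\um]}}$, then $x\in I_\un$ for all $\un\in\Lambda$ with $\un_{<j}=\um_{<j}$.
By Krull's intersection theorem, $x\in I+\ideal{\uz_{<j}^{[\um]}}$.
Thus $\uz^{[\um]}$ is an $R$-sequence, and $R_\um$ is Artinian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
In each case, Lemma~\ref{exist} provides a system of parameters $\uz$ with a companion $\uf$.
For $S\subset[d]$, set
\[
\Omega^S=\varprojlim_{\ul k\in\NN^S}(I+\ideal{\uz_S^{[\ul k]},\uf_{S^c}})^\perp\subset D^S.
\]
By \eqref{incl}, the elements of $\Omega^S$ are $S$-threads of $W(I)$ on $\Lambda_\uf$.
Let $\um\in\Lambda_\uf$.
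Dualizing Proposition~\ref{inj} gives, eventually in $\un$,
\[
I_\um^\perp=\sum_{S\subset[d]}\uz_S^{\un-\um}(I+\ideal{\uz_S^{[\un]},\uf_{S^c}})^\perp.
\]
The terms of the inverse system defining $\Omega^S$ have finite length.
For large $\un$, the summand with index $S$ is therefore the image of $\Omega^S$ under $F\mapsto F_\um$.
So Lemma~\ref{thr} applies to any region $\Lambda\subset\Lambda_\uf$, and gives minimal generation on $\Lambda[2]$.

This proves (b).
For \eqref{all-a}, let $\Lambda$ be given by \eqref{cone}, and replace $c$ by $c+2d$.
For \eqref{all-c}, we have $\uf=\uz$ and obtain the range $\um\ge3\cdot\ul1$.
Replacing each $z_j$ by $z_j^3$ turns it into $\um\ge\ul1$.
For \eqref{all-d}, we obtain the range $\um\ge(c+2)\ul1$, with $c$ as in Lemma~\ref{exist}.\eqref{exist-d}.

Finally, let $R$ be Cohen--Macaulay, so that the range is $\um\ge2\cdot\ul1$.
By Proposition~\ref{type}.\eqref{type-b}, only $H^{[d]}$ is non-empty, and all $\zeta_j$ are surjective.
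Hence $H_\um$ generates $I_\um^\perp$ for all $\um\ge\ul1$.
It does so minimally, because $\dim_\KK\soc R_\um=\type R$ is independent of $\um\ge\ul1$.
\end{proof}

\begin{rmk}
Let $\uz$ be part of the variables of $P=\KK\fs{\ul x}$, and let $r_S=0$ for all $S\ne[d]$.
By Proposition~\ref{type}.\eqref{type-b} and Theorem~\ref{all}.\eqref{all-d}, Theorem~\ref{bij} then specializes to the correspondence of \cite[Thm.~2.8]{ST19}.
Condition~\ref{lis}.\eqref{lis-b} is modelled on \cite[Def.~2.5.(d)]{ST19}.
That definition also requires $\max\deg H_\um=|\um|+s-d$, where $s$ is the socle degree of $R_{\ul1}$.
This is automatic for graded Cohen--Macaulay algebras, but has to be dropped in the local case.
Indeed, for $I=\ideal{z-y^2}\lhd\KK\fs{y,z}$, we have $s=d=1$ and $R_m\cong\KK[y]/\ideal{y^{2m}}$, so that $\max\deg H_m=2m-1$.
\end{rmk}

\begin{exa}
Consider two planes meeting in a point,
\[
I=\ideal{x_1,x_2}\cap\ideal{x_3,x_4}\lhd\KK\fs{x_1,\dots,x_4},\quad z_1=x_1+x_3,\quad z_2=x_2+x_4.
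\]
From $I^\perp=\KK[X_1,X_2]+\KK[X_3,X_4]$ one reads off that $\ell(R_\um)=2m_1m_2+1$ for $\um\ge\ul1$.
A limit inverse system of $I$ is given by $H^\emptyset=\emptyset$ and
\begin{gather*}
H_\um^{\set1}=\set{X_1^{m_1}-X_3^{m_1}},\quad H_\um^{\set2}=\set{X_2^{m_2}-X_4^{m_2}},\\
H_\um^{\set{1,2}}=\set{X_1^{m_1-1}X_2^{m_2-1},\ X_3^{m_1-1}X_4^{m_2-1}}.
\end{gather*}
These four polynomials minimally generate $I_\um^\perp$ for $\um\ge(2,2)$.
Only the last two come from $\varprojlim I_\um^\perp$.
\end{exa}

The remaining examples show the limits of Theorem~\ref{all}.

\begin{exa}\label{sharp}
The range in Theorem~\ref{all}.\eqref{all-a} is optimal up to the constant $c$.
Let $\KK$ have characteristic zero, fix $2\le j\le d$, and let
\[
I=\ideal{y^2,yx_j,\dots,yx_d}\lhd\KK\fs{y,x_1,\dots,x_d}.
\]
For general linear forms $\uz$, we have $R=\KK\fs{\uz}\oplus M$ as a $\KK\fs{\uz}$-module, where $M=yR\cong\KK\fs{\uz_{<j}}$.
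On $M$, the element $z_j$ acts as $\sum_{i<j}\gamma_iz_i$ with all $\gamma_i\in\KK\setminus\set0$.

Suppose that $I_\um^\perp=\ideal{H_\um}_P$ on a region $\Lambda$, for some limit inverse system $H$.
Fix $\um\in\Lambda$ with $\um\ge\ul1$, and set $\ol M=M/\ideal{\uz_{<j}^{[\um]}}M$.
For $t>m_j$, choose $\un_{>j}$ so large that $\uz_{>j}^{[\un]}$ annihilates $\ol M$ and that $(\um_{<j},t',\un_{>j})\in\Lambda$ for $t'\in\set{t-1,t,t+1}$.
Lemma~\ref{thr}.\eqref{thr-a} then shows that $t\mapsto\ell(\ol M/z_j^t\ol M)$ is affine for $t\ge m_j$.
Being bounded, this function is constant, and hence $z_j^{m_j}\ol M=0$.
By the multinomial theorem, this means that
\[
m_j\ge m_1+\dots+m_{j-1}-j+2.
\]
\end{exa}

\begin{exa}\label{cubic}
The parameters in Theorem~\ref{all}.\eqref{all-c} cannot always be chosen linear.
Let $\pp\lhd\KK\fs{x_1,\dots,x_4}$ be the ideal of the twisted cubic, and let $I=\ideal{x_1}\cap\pp$, so that $d=3$.
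Suppose that $I_\um^\perp=\ideal{H_\um}_P$ for all $\um\ge c\ul1$.
Then $z_j^c$ annihilates $H^S$ whenever $j\notin S$.
The set $H^{[3]}$ lies in the Matlis dual of $H^3_\mm(R)=H^3_\mm(R/x_1R)$, and is annihilated by $x_1$.
By \eqref{rec}, $x_1(z_1z_2z_3)^c\in I\subset\pp$.
Hence some $z_j$ lies in $\pp\subset\mm^2$.
\end{exa}

\begin{exa}\label{wild}
Not every system of parameters is tame.
Let
\[
I=\ideal{y^2,y(z_1-z_2z_3)}\lhd\KK\fs{y,z_1,z_2,z_3}.
\]
Then $R\cong\KK\fs{\uz}\oplus\KK\fs{z_2,z_3}$, where $z_1$ acts on the second summand as $z_2z_3$.
Counting monomials gives
\[
\ell(R_\um)=m_1m_2m_3+m_1(m_2+m_3)-m_1^2\quad\text{for }m_1\le m_2,m_3.
\]
By Theorem~\ref{bij}, the ideal $I$ has no limit inverse system with respect to $\uz$.
\end{exa}

\end{document}
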